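\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tmixh}{\hat t_{\mathrm{mix}}}
\newcommand{\hph}{\hat\varphi}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\numberwithin{equation}{section}

\title[Annealed Ising dynamics on random regular graphs]
{Annealed Ising dynamics on random regular graphs:\\ a short proof of cut-off and metastability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Glauber dynamics of the annealed Ising model on the $d$-regular configuration model with $n$ vertices. Can, van der Hofstad and Kumagai proved that it mixes in exponential time at low temperature and small field. They also proved that it has a cut-off at $c_\star n\log n$, with a window of order $n$, at high temperature and at low temperature with large field.

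We give a short, self-contained proof of this theorem. The cut-off follows from the monotone coupling, one approximate eigenfunction, and a smoothing inequality that turns single-site disagreement probabilities into a total variation bound. No hitting-time estimate or coalescence argument is needed. The proof bounds the width of the window from below as well as from above. It also shows that the supremum of the exponential rates in the metastable regime equals $(\frac d2-1)\log 2$.
\end{abstract}

\maketitle

\section{Introduction}

The Ising model on a random graph comes in two versions. In the \emph{quenched} version, the spins live on one sample of the graph. In the \emph{annealed} version, the Boltzmann weights are averaged over the graph before they are normalized. For random regular graphs, the equilibrium behavior of both is well understood \cite{Can,DM}.

The \emph{dynamical} theory asks how long the Glauber dynamics takes to reach equilibrium. In the quenched setting, Mossel and Sly \cite{MS} proved rapid mixing above the critical temperature. In the annealed setting, Can, van der Hofstad and Kumagai \cite{CHK} found a dichotomy: away from a critical curve, the dynamics is either metastable or has a cut-off. We give a simpler proof of this dichotomy, based on three observations:

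\begin{itemize}
\item[(a)] The update probabilities of the annealed model \emph{interlace} with the values of a smooth increasing function. This gives their asymptotics and the monotonicity of the dynamics at the same time.
\item[(b)] For a monotone mean-field dynamics, one bottleneck ratio determines the mixing time up to a factor of order $n^2$. This gives metastability.
\item[(c)] Suppose that two copies of the dynamics disagree at site $i$ with probability $q_i$, and that both laws have the symmetries of one common configuration. Then, $n$ steps later, their total variation distance is at most $C(\sum_iq_i^2)^{1/2}$. This reduces the upper bound in the cut-off to a first-moment computation.
\end{itemize}

We define the model in Sections \ref{sec-graph} and \ref{sec-model} and recall earlier results in Section \ref{sec-previous}. The theorem is stated in Section \ref{sec-result}, and Section \ref{sec-disc} compares the proof with earlier ones.

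\subsection{The configuration model}\label{sec-graph}
Fix $d\ge3$ and let $dn$ be even. Give each vertex of $[n]=\{1,\dots,n\}$ exactly $d$ half-edges, and join the $dn$ half-edges by a uniformly random perfect matching. Self-loops and multiple edges are kept. We write $E_n$ for the resulting multiset of edges.

\subsection{Annealed Ising model and Glauber dynamics}\label{sec-model}
Let $\Omega_n=\{-1,1\}^n$ and $\sigma_+=\{i\colon\sigma_i=1\}$. For an inverse temperature $\beta\ge0$ and an external field $B\ge0$, the annealed measure is
\[
\hat\mu_n(\sigma)\propto\E\Big[\exp\Big(\beta\sum_{\{i,j\}\in E_n}\sigma_i\sigma_j+B\sum_{i\in[n]}\sigma_i\Big)\Big],
\]
where the expectation is over the graph.

One step of the Glauber dynamics $(\xi_t)_{t\ge0}$ for a positive measure $\mu_n$ on $\Omega_n$ picks a uniform site and resamples its spin from $\mu_n$, given the other spins. With $P$ its transition matrix, put
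\[
d_n(t)=\max_{\sigma\in\Omega_n}\|P^t(\sigma,\cdot)-\mu_n\|_{\TV},\qquad
\tmix(\vep)=\min\{t\colon d_n(t)\le\vep\},
\]
and $\tmix=\tmix(\frac14)$. We write $\tmixh$ when $\mu_n=\hat\mu_n$. As in \cite{CHK}, a \emph{cut-off at $c_\star n\log n$ with a window of order $n$} means that, for every $\vep\in(0,\frac12)$,
\[
\frac{\tmix(\vep)}{c_\star n\log n}\to1
\qquad\text{and}\qquad
\tmix(\vep)-\tmix(1-\vep)=\Theta(n).
\]

\subsection{Previous results on the annealed model}\label{sec-previous}
Put $\rho=\e^{-2\beta}$ and $I(s)=-s\log s-(1-s)\log(1-s)$, and define
\begin{align*}
f(s)&=\frac{\rho(1-2s)+\sqrt{1+(\rho^2-1)(1-2s)^2}}{2(1-s)},\\
\hph_{\beta,B}(s)&=\frac{\beta d}2+B(2s-1)+I(s)+d\int_0^{s\wedge(1-s)}\log f(x)\,dx .
\end{align*}
Can \cite{Can} showed that the annealed pressure is the maximum of $\hph_{\beta,B}$ over $[0,1]$, and that the critical inverse temperature is $\beta_c=\operatorname{atanh}(1/(d-1))$. For $\beta>\beta_c$, the critical field of \cite{CHK} is
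\[
\hat B_c=\hat B_c(\beta)=\sup_{0<s<1/2}\big(-\tfrac12\hph_{\beta,0}'(s)\big).
\]
We use only the definitions above. Every property of these objects that we need is proved in Section \ref{sec-prelim}.

\subsection{Main result}\label{sec-result}
The following is \cite[Theorem 1.2]{CHK}, with the supremum in part (i) evaluated.

\begin{theo}[Metastability and cut-off for the annealed dynamics]\label{thm-main}
Let $d\ge3$.
\begin{itemize}
\item[(i)] If $\beta>\beta_c$ and $0\le B<\hat B_c$, then there are $C,\lambda>0$ such that
\[
C^{-1}\e^{\lambda n}\le\tmixh\le Cn^4\e^{\lambda n}.
\]
Moreover, $\sup\{\lambda\colon\beta>\beta_c,\ 0\le B<\hat B_c\}=(\frac d2-1)\log2<\infty$.
\item[(ii)] If $\beta<\beta_c$, or if $\beta>\beta_c$ and $B>\hat B_c$, then there is a cut-off at $c_\star n\log n$ with a window of order $n$. Here
\[
c_\star=\big(2s^\star(1-s^\star)|\hph_{\beta,B}''(s^\star)|\big)^{-1},
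\]
and $s^\star$ is the maximizer of $\hph_{\beta,B}$.
\end{itemize}
\end{theo}

\subsection{Discussion}\label{sec-disc}\leavevmode

\smallskip\noindent\textbf{Earlier proofs.}
The reduction to a mean-field model and its birth-death projection is taken from \cite{CHK}. There, part (i) is deduced from two quoted results: an identity between spectral gaps \cite{DLP2}, and an estimate for the gap of a birth-death chain \cite{CS}.

Part (ii) is proved in \cite[Section 7 and Appendix A]{CHK} by the method of Levin, Luczak and Peres \cite{LLP} and Ding, Lubetzky and Peres \cite{DLP}. One drives the magnetization into a neighborhood of $s^\star$, confines it there, and follows its mean through successive scales. One then makes two magnetization chains meet, and finally makes two two-coordinate chains meet. This bounds the window by $O(n)$. Lemmas \ref{lem-eigen}--\ref{lem-smooth} below replace all these stages, and they also give the matching lower bound on the window. A general cut-off theorem for density-dependent jump processes in continuous time is proved in \cite{BBL}; we do not use it.

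\smallskip\noindent\textbf{Sources of the ingredients.}
The recursion \eqref{eq-rec} is due to Can \cite[proof of Lemma 2.1]{Can}, who derives $O(1/n)$ asymptotics from it. Lemma \ref{lem-interlace} replaces that analysis by an induction. The symmetry between sites with the same initial spin is the one behind the two-coordinate chain of \cite{LLP}. Our lower bound on $d_n$ is Wilson's method \cite{W}, applied to the classical linearizing (Koenigs) coordinate of a one-dimensional flow.

Lemma \ref{lem-grad} is a discrete-time form of the Bakry--\'Emery proof of the reverse local Poincar\'e inequality \cite[Section 4.7]{BGL}. Gradient estimates on $\{-1,1\}^n$ are also studied in \cite{CCZ}. Curvature, local Poincar\'e inequalities and regularization have been used to bound cut-off windows by Pedrotti and Salez \cite{PS1,PS2,PS3} and by Pedrotti \cite{Ped}. Here the gradient estimate is needed for only $n$ steps, so the sign of the curvature plays no role. The step that shortens the proof is its combination with symmetry in Lemma \ref{lem-smooth}.

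\smallskip\noindent\textbf{Scope.}
The quenched bounds in \cite[Theorem 1.4]{CHK} are a separate result, which we do not treat. Our auxiliary Theorem \ref{thm-mf} assumes a ferromagnetic interaction, unlike \cite[Theorem 3.1]{CHK}. The annealed model satisfies this assumption for all $\beta$ and $B$.

\smallskip\noindent\textbf{Organisation of the proof.}
Section \ref{sec-prelim} contains the computations specific to the configuration model. In Section \ref{sec-mf} we prove Theorem \ref{thm-main} subject to three bounds on $d_n$, which are established in Section \ref{sec-dist}. Apart from Stirling's formula and elementary facts about finite Markov chains, the only result we quote is the bottleneck bound \eqref{eq-bottle}.

Throughout, $n$ is large; finitely many $n$ can be absorbed into the constant in Theorem \ref{thm-main}(i). The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on the parameters of the model.

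\section{Preliminaries: Energy landscape and update probabilities}\label{sec-prelim}

For $0<s<1$, the number $f(s)$ is the only positive solution $x$ of
\begin{equation}\label{eq-fix}
(1-s)(x-\rho)=s(x^{-1}-\rho).
\end{equation}
If $\beta=0$, then $f\equiv1$. If $\beta>0$, the substitution $x=\e^z$ turns \eqref{eq-fix} into
\begin{equation}\label{eq-param}
2s-1=\frac{\sinh z}{\cosh z-\rho}.
\end{equation}
The right side is odd and maps $[-2\beta,2\beta]$ onto $[-1,1]$. Its derivative $(1-\rho\cosh z)/(\cosh z-\rho)^2$ is positive on this interval. Hence $f$ extends analytically to a neighborhood of $[0,1]$, and
\begin{equation}\label{eq-f}
f'>0,\qquad f(0)=\rho,\qquad f(s)f(1-s)=1 .
\end{equation}
Writing $\hph=\hph_{\beta,B}$, we obtain for all $\beta\ge0$ and $0<s<1$ that
\begin{equation}\label{eq-deriv}
\hph'(s)=\log\frac{1-s}{s}+2B+d\log f(s).
\end{equation}

\subsection{The energy landscape}

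\begin{lem}[One well or two]\label{lem-land}\leavevmode
\begin{itemize}
\item[(i)] In the regime of Theorem \ref{thm-main}(i), $\hph'$ has three zeros $s_-<s_0<s_+$, and its successive signs are $+,-,+,-$. The supremum over this regime of
\[
\lambda=\min\{\hph(s_-),\hph(s_+)\}-\hph(s_0)
\]
equals $(\frac d2-1)\log2$.
\item[(ii)] In the regime of Theorem \ref{thm-main}(ii), $\hph'$ has a single zero $s^\star$, and $\hph''(s^\star)<0$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $\hph'(0^+)=\infty$ and $\hph'(1^-)=-\infty$. The case $\beta=0$ is immediate, so let $\beta>0$ and $z=\log f(s)$. By \eqref{eq-param}, $4s(1-s)=(1+\rho^2-2\rho\cosh z)/(\cosh z-\rho)^2$, and therefore
\[
s(1-s)\hph''(s)=d-1-\frac{d(1-\rho^2)}{2(1-\rho\cosh z)} .
\]
This function is symmetric about $\frac12$. On $[0,\frac12]$ it increases strictly from $-1$ to $\frac d2(1-\rho)-1$, and the last number has the sign of $\beta-\beta_c$. So $\hph''<0$ everywhere when $\beta<\beta_c$.

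When $\beta>\beta_c$, there is $s_u\in(0,\frac12)$ such that $\hph''>0$ on $(s_u,1-s_u)$ and $\hph''<0$ off the closure of this interval. Thus $\hph'(s_u)=2(B-\hat B_c)$. If $B>\hat B_c$, then $\hph'$ has one zero, which lies in $(1-s_u,1)$. This proves (ii). If $0\le B<\hat B_c$, then $\hph'(s_u)<0\le2B=\hph'(\frac12)$. This gives three zeros with the stated signs, and $s_0\le\frac12$.

For $s\le\frac12$, equation \eqref{eq-fix} gives $(1-s)f(s)^2=s+\rho(1-2s)f(s)\ge s$. Hence $-\frac12I'\le\log f\le0$ on $(0,\frac12]$, and
\[
\lambda\le-\int_{s_-}^{s_0}\hph'\le\Big(\frac d2-1\Big)\int_0^{1/2}I'=\Big(\frac d2-1\Big)\log2 .
\]
For $B=0$, symmetry gives $\lambda\ge\hph(0)-\hph(\frac12)=-\int_0^{1/2}\hph'$. As $\beta\to\infty$ we have $\log f\to-\frac12I'$, so this tends to $(\frac d2-1)\log2$ by dominated convergence.
\end{proof}

\subsection{The update probabilities}
Put $m=dn$. Label $j$ of the $m$ half-edges with $+$ and the others with $-$. Give a matching the weight $\rho^N$, where $N$ is its number of pairs with different labels, and let $a_j$ be the expected weight. Then
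\begin{equation}\label{eq-weight}
\hat\mu_n(\sigma)\propto\e^{2Bk}a_{dk},\qquad k=|\sigma_+|.
\end{equation}

\begin{lem}[Interlacing]\label{lem-interlace}
For large $m$ and all $0\le j<m$, the ratios $r_j=a_{j+1}/a_j$ satisfy
\[
f\Big(\frac jm\Big)\le r_j\le f\Big(\frac{j+1}m\Big).
\]
\end{lem}

\begin{proof}
We may assume $\beta>0$. For $1\le j<m$, let $a'_{j-1}$ be the expected weight for $m-2$ half-edges of which $j-1$ are labeled $+$. Change one label from $-$ to $+$ and condition on the partner of that half-edge. A partner labeled $-$ contributes nothing to $a_{j+1}-\rho a_j$. This gives the first identity below, and the second follows by exchanging the two labels:
\[
a_{j+1}-\rho a_j=\frac{j}{m-1}(1-\rho^2)a'_{j-1},\qquad
a_{j-1}-\rho a_j=\frac{m-j}{m-1}(1-\rho^2)a'_{j-1}.
\]
With $s=j/m$, it follows that
\begin{equation}\label{eq-rec}
(1-s)(r_j-\rho)=s(r_{j-1}^{-1}-\rho).
\end{equation}

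Consider the analytic function
\[
W(s,\delta)=(1-s)\big(f(s+\delta)-\rho\big)-s\big(f(s-\delta)^{-1}-\rho\big).
\]
It vanishes for $\delta=0$ by \eqref{eq-fix}, and for $s=\frac12$ by \eqref{eq-f}. So $W(s,\delta)/(\delta(1-2s))$ extends continuously to these two lines. By \eqref{eq-fix},
\[
\partial_\delta W(s,0)=f'(s)\big(1-s-sf(s)^{-2}\big)=\rho(1-2s)f'(s)/f(s),
\]
so the extension is positive at $\delta=0$. By compactness, $W(s,1/m)\ge0$ for all $s\in[0,\frac12]$ once $m$ is large.

We now use induction on $j<m/2$, starting from $r_0=\rho=f(0)$. Suppose that $f(s-\frac1m)\le r_{j-1}\le f(s)$. The right side of \eqref{eq-rec} is then at least $(1-s)(f(s)-\rho)$, by \eqref{eq-fix}. It is at most $(1-s)(f(s+\frac1m)-\rho)$, because $W(s,1/m)\ge0$. This proves the claim for $j$.

Finally, $a_j=a_{m-j}$ gives $r_j=1/r_{m-1-j}$, so the case $j\ge m/2$ follows from \eqref{eq-f}.
\end{proof}

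\section{Mixing of the annealed model: Proof of Theorem \ref{thm-main}}\label{sec-mf}

We state a theorem for mean-field models in Section \ref{sec-gen} and prove its two parts in Sections \ref{sec-slow} and \ref{sec-fast}. In Section \ref{sec-verify} we apply it to $\hat\mu_n$.

\subsection{Ferromagnetic mean-field models}\label{sec-gen}
Let $\mu_n$ be a positive probability measure on $\Omega_n$ that is invariant under permutations of the sites. Let $p_k$ be the conditional probability that a spin is $+1$, given that exactly $k$ of the other spins are $+1$. Our standing assumption is:
\begin{itemize}
\item[(A)] There is a smooth non-decreasing $p\colon[0,1]\to(0,1)$, independent of $n$, such that $p(\frac kn)\le p_k\le p(\frac{k+1}n)$ for $0\le k<n$.
\end{itemize}
Define
\[
G(s)=I(s)+\int_0^s\log\frac{p(x)}{1-p(x)}\,dx ,
\]
so that $G'(s)$ has the sign of $p(s)-s$.

\begin{theo}[Mixing of ferromagnetic mean-field models]\label{thm-mf}
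Assume \textup{(A)}.
\begin{itemize}
\item[(i)] Suppose that $G'$ has three zeros $s_-<s_0<s_+$ and successive signs $+,-,+,-$. Then $c\,\e^{\lambda n}\le\tmix\le Cn^4\e^{\lambda n}$, where $\lambda=\min\{G(s_-),G(s_+)\}-G(s_0)>0$.
\item[(ii)] Suppose that $G'$ has a single zero $s^\star$ and that $G''(s^\star)<0$. Put
\[
\kappa=-s^\star(1-s^\star)G''(s^\star)=1-p'(s^\star)\in(0,1].
\]
Then there is a cut-off at $\frac1{2\kappa}n\log n$ with a window of order $n$.
\end{itemize}
\end{theo}

We run all copies of the dynamics together. At each step they use the same site and the same uniform variable $U\in[0,1]$, and a copy writes $+1$ when $U\le p_k$ for its own value of $k$. By (A), $p_k$ is non-decreasing in $k$, so this \emph{monotone coupling} preserves the coordinatewise order.

Let $X_t$ be the number of plus spins of $\xi_t$. A superscript indicates the starting configuration, with $\pm$ for the two constant ones. Put $\Delta_t=\E[X_t^+-X_t^-]$. Every copy lies between $\xi_t^-$ and $\xi_t^+$, and the law of this pair is invariant under permutations of the sites. So any two copies $\xi,\xi'$ satisfy
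\begin{equation}\label{eq-couple}
\pp\big(\xi_t(i)\ne\xi'_t(i)\big)\le\Delta_t/n\qquad\text{for all }i\in[n].
\end{equation}
Taking $\xi'$ stationary and summing over $i$ gives $d_n(t)\le\Delta_t$.

\subsection{Slow mixing: Proof of Theorem \ref{thm-mf}(i)}\label{sec-slow}
The process $(X_t)_{t\ge0}$ is an irreducible aperiodic birth-death chain. Let $Q$ be its transition matrix, and let $\pi$ be its stationary law, with mean $\bar x$. Define
\[
w_k=\pi(k)Q(k,k+1)=\pi(k)\Big(1-\frac kn\Big)p_k,\qquad
M=\max_{0\le k<n}\frac{\min\{\pi[0,k],\pi[k+1,n]\}}{w_k}.
\]
We first show that
\begin{equation}\label{eq-M}
M/4\le\tmix\le4n^2M .
\end{equation}
The bottleneck bound \cite[Theorem 7.4]{LP} states that
\begin{equation}\label{eq-bottle}
\tmix\ge\frac{\mu_n(S)}{4\sum_{\sigma\in S,\,\eta\notin S}\mu_n(\sigma)P(\sigma,\eta)}
\qquad\text{whenever }0<\mu_n(S)\le\tfrac12 .
\end{equation}
Applied to $\{\sigma\colon|\sigma_+|\le k\}$ or to its complement, it gives the first inequality in \eqref{eq-M}.

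For the second, let $v(k)=\sum_{t\ge0}(\E[X_t\mid X_0=k]-\bar x)$, so that $(v-Qv)(j)=j-\bar x$. Multiply by $\pi(j)$ and sum over $j>k$. By reversibility,
\[
w_k\big(v(k+1)-v(k)\big)=\sum_{j>k}\pi(j)(j-\bar x)=\sum_{j\le k}\pi(j)(\bar x-j)\le nMw_k .
\]
Since $d_n(t)>\frac14$ for $t<\tmix$, we conclude that
\[
\tfrac14\tmix\le\sum_{t\ge0}d_n(t)\le\sum_{t\ge0}\Delta_t=v(n)-v(0)\le n^2M .
\]

It remains to estimate $M$. We have $\pi(k)\propto\binom nk\prod_{j<k}p_j/(1-p_j)$. By (A), the logarithm of the product equals $n\int_0^{k/n}\log\frac p{1-p}+O(1)$. Stirling's formula then gives, for some $Z_n>0$ and uniformly in $0\le k\le n$,
\begin{equation}\label{eq-pi}
Z_n\pi(k)\asymp\Big(1+\frac{k(n-k)}n\Big)^{-1/2}\e^{nG(k/n)} .
\end{equation}
At $\lfloor ns_-\rfloor$, $\lfloor ns_0\rfloor$ and $\lfloor ns_+\rfloor$ the prefactor is of the same order $n^{-1/2}$. Taking $k=\lfloor ns_0\rfloor$ in the definition of $M$ therefore gives $M\ge c\,\e^{\lambda n}$.

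In the other direction, the shape of $G$ implies that
\[
\min\Big\{\max_{[0,s]}G,\ \max_{[s,1]}G\Big\}\le G(s)+\lambda\qquad\text{for all }s\in[0,1].
\]
So \eqref{eq-pi} yields, for $0\le k<n$,
\[
Z_n\min\{\pi[0,k],\pi[k+1,n]\}\le Cn\,\e^{nG(k/n)+\lambda n},\qquad
Z_nw_k\ge\frac cn\,\e^{nG(k/n)} .
\]
Hence $M\le Cn^2\e^{\lambda n}$, and \eqref{eq-M} completes the proof.\qed

\subsection{Cut-off: Proof of Theorem \ref{thm-mf}(ii)}\label{sec-fast}
Put $\theta=1-\kappa/n$. The following proposition is proved in Section \ref{sec-dist}.

\begin{prop}[Bounds on the distance to stationarity]\label{prop-dist}
Under the assumptions of Theorem \ref{thm-mf}(ii), for all integers $t,u\ge0$,
\begin{align}
d_n(t)&\ge1-C/(n\theta^{2t}),\label{eq-left}\\
d_n(t+n)&\le C\sqrt n\,(\theta^t+n^{-1}),\label{eq-right}\\
d_n(t+n)-d_n(t+n+u)&\le C\sqrt{(\theta^t+n^{-1})(u\theta^t+1)} .\label{eq-width}
\end{align}
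\end{prop}

If $t=\lfloor\frac1{2\kappa}n\log n+\gamma n\rfloor$ with $\gamma\in\R$ fixed, then $\sqrt n\,\theta^t\to\e^{-\kappa\gamma}$. So \eqref{eq-left} and \eqref{eq-right} give
\[
\Big|\tmix(\vep)-\frac{n\log n}{2\kappa}\Big|\le C_\vep n\qquad\text{for every }\vep\in(0,1).
\]
This locates the cut-off and bounds the window from above.

For the lower bound, fix $\vep<\frac12$ and define $t,u$ by $t+n=\tmix(1-\vep)-1$ and $t+n+u=\tmix(\vep)$. The last display gives $t\ge0$ and $\theta^t\le C'_\vep n^{-1/2}$. Hence \eqref{eq-width} implies
\[
(1-2\vep)^2\le C''_\vep\big(u/n+n^{-1/2}\big).
\]
Thus $u\ge c_\vep n$ for large $n$.\qed

\subsection{Checking the assumptions: Proof of Theorem \ref{thm-main}}\label{sec-verify}
By \eqref{eq-weight}, the annealed measure is permutation invariant, and
\[
\frac{p_k}{1-p_k}=\e^{2B}\prod_{j=dk}^{dk+d-1}r_j .
\]
By Lemma \ref{lem-interlace}, each $r_j$ in this product lies between $f(\frac kn)$ and $f(\frac{k+1}n)$. So (A) holds with $p/(1-p)=\e^{2B}f^d$. For this $p$ we have $G'=\hph'$ by \eqref{eq-deriv}. Theorem \ref{thm-main} now follows from Lemma \ref{lem-land} and Theorem \ref{thm-mf}.\qed

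\section{Distance to stationarity: Proof of Proposition \ref{prop-dist}}\label{sec-dist}

We control the number of plus spins in Section \ref{sec-proj} and prove the smoothing inequality in Section \ref{sec-smooth}. The three bounds are deduced in Section \ref{sec-end}.

\subsection{The projection chain}\label{sec-proj}
We pass to a coordinate in which the drift of $X_t/n$ is linear on the whole of $[0,1]$.

\begin{lem}[An approximate eigenfunction]\label{lem-eigen}
There is a smooth $\psi\colon[0,1]\to\R$ with $\psi'>0$ and $\psi(s^\star)=0$ such that, from every starting configuration and for all $t\ge0$, the process $Y_t=\psi(X_t/n)$ satisfies
\begin{equation}\label{eq-mom}
\big|\E Y_t-\theta^tY_0\big|\le C/n,\qquad \E\big[(Y_t-\theta^tY_0)^2\big]\le C/n .
\end{equation}
\end{lem}

\begin{proof}
The function $p(s)-s$ vanishes only at $s^\star$, where its derivative is $-\kappa$. So $R(s)=\kappa(s^\star-s)/(p(s)-s)$ is smooth and positive on $[0,1]$, with $R(s^\star)=1$. Define
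\[
\psi(s)=(s-s^\star)\e^{J(s)},\qquad J(s)=\int_{s^\star}^s\frac{R(x)-1}{x-s^\star}\,dx .
\]
Then $\psi'=R\e^J>0$ and $(p(s)-s)\psi'(s)=-\kappa\psi(s)$.

By (A),
\[
\E[X_{t+1}-X_t\mid X_t=k]=\Big(1-\frac kn\Big)p_k-\frac kn(1-p_{k-1})=p\Big(\frac kn\Big)-\frac kn+O(n^{-1}).
\]
Since $|X_{t+1}-X_t|\le1$, Taylor's formula gives $Y_{t+1}=\theta Y_t+N_{t+1}+O(n^{-2})$, where the $N_t$ are martingale differences bounded by $C/n$. Iterating and using $\sum_{k\ge0}\theta^k=n/\kappa$, we get
\[
Y_t-\theta^tY_0=\sum_{k=1}^t\theta^{t-k}N_k+O(n^{-1}).
\]
The sum has mean zero and variance at most $C/n$.
\end{proof}

Let $\eta\le\eta'$ be ordered configurations. Then $X_t^\eta\le X_t^{\eta'}$ under the monotone coupling. Since $\psi'\asymp1$, the first bound in \eqref{eq-mom} gives
\begin{equation}\label{eq-contract}
\E\big[X_t^{\eta'}-X_t^\eta\big]\le C\big((|\eta'_+|-|\eta_+|)\,\theta^t+1\big).
\end{equation}
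In particular, $\Delta_t/n\le C(\theta^t+n^{-1})$.

\subsection{A smoothing inequality}\label{sec-smooth}
By (A), there are constants $\alpha,L>0$ with $\alpha\le p_k\le1-\alpha$ and $|p_{k+1}-p_k|\le L/n$. Nothing else about the $p_k$ is used in this section. Let $\sigma^i$ be $\sigma$ with spin $i$ reversed, and for $g\colon\Omega_n\to\R$ put
\[
D_ig(\sigma)=|g(\sigma^i)-g(\sigma)|,\qquad \Gamma g=\sum_{i\in[n]}(D_ig)^2 .
\]

\begin{lem}[Gradient bound after $n$ steps]\label{lem-grad}
For every $h\colon\Omega_n\to[0,1]$, we have $\Gamma(P^nh)\le C$ everywhere on $\Omega_n$.
\end{lem}

\begin{proof}
Make one coupled step from $(\sigma,\sigma^i)$, and call the result $(\eta,\eta')$. Then $\eta'\in\{\eta,\eta^i\}$, unless some site $j\ne i$ is chosen and the two copies write different spins there. For each $j$ this has probability at most $L/n^2$. When it happens, $\eta^i$ and $\eta'$ are the two configurations that agree with $\sigma^i$ off $j$. Hence, for any $g$,
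\[
D_i(Pg)(\sigma)\le P(D_ig)(\sigma)+\frac L{n^2}\sum_jD_jg(\sigma^i)
\le P(D_ig)(\sigma)+\frac{L}{n^{3/2}}\sqrt{\Gamma g(\sigma^i)} .
\]
Take the $\ell^2$-norm in $i$. By Jensen's inequality, the first term contributes at most $\sqrt{P\Gamma g(\sigma)}$. For the second, $P(\sigma,\sigma^i)\ge\alpha/n$ gives $\sum_i\Gamma g(\sigma^i)\le(n/\alpha)P\Gamma g(\sigma)$. With $K=L/\sqrt\alpha$, we obtain $\Gamma(Pg)\le(1+K/n)^2P\Gamma g$. By iteration,
\begin{equation}\label{eq-comm}
\Gamma(P^kg)\le\e^{2K}P^k\Gamma g\qquad\text{for }0\le k\le n .
\end{equation}

The variance of $g$ after one step is at least its mean conditional variance given the chosen site. Thus $P(g^2)-(Pg)^2\ge\alpha^2\Gamma g/n$. Apply this to $g_k=P^{n-k}h$ in a telescoping sum, and then use \eqref{eq-comm}:
\begin{align*}
1\ge P^{n+1}(h^2)-(P^{n+1}h)^2&=\sum_{k=0}^nP^k\big[P(g_k^2)-(Pg_k)^2\big]\\
&\ge\frac{\alpha^2}n\sum_{k=0}^nP^k\Gamma g_k\ge\alpha^2\e^{-2K}\,\Gamma(P^nh).\qedhere
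\end{align*}
\end{proof}

For $A\subseteq[n]$, call a function or a measure on $\Omega_n$ \emph{$A$-symmetric} if it is invariant under all permutations of the sites that preserve $A$. The matrix $P$ preserves $A$-symmetry.

\begin{lem}[From disagreements to total variation]\label{lem-smooth}
Let $(\eta,\eta')$ be any coupling of two $A$-symmetric probability measures $\nu,\nu'$, and let $q_i=\pp(\eta_i\ne\eta'_i)$. Then, with $C$ independent of $A$,
\[
\|\nu P^n-\nu'P^n\|_{\TV}\le C\Big(\sum_{i\in[n]}q_i^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $h$ be the indicator of the set where $\nu P^n>\nu'P^n$, and let $g=P^nh$. Both functions are $A$-symmetric, and the distance to be bounded equals $\E[g(\eta)-g(\eta')]$.

Fix $i\in A$ and $\sigma\in\Omega_n$. Since $D_ig(\sigma)$ does not depend on $\sigma_i$, we may choose $\sigma_i$ so that $\sigma_j=\sigma_i$ for at least $|A|/2$ sites $j\in A$. By symmetry, $D_jg(\sigma)=D_ig(\sigma)$ for each such $j$. Lemma \ref{lem-grad} therefore gives
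\[
\big(D_ig(\sigma)\big)^2\le2\,\Gamma g(\sigma)/|A|\le C/|A| .
\]
The same argument applies to $[n]\setminus A$. Summing over both sets, we find that $\sum_i\|D_ig\|_\infty^2\le2C$. Changing one spin at a time shows that
\[
\E[g(\eta)-g(\eta')]\le\sum_iq_i\|D_ig\|_\infty ,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The critical window: Proof of \eqref{eq-left}--\eqref{eq-width}}\label{sec-end}\leavevmode

\smallskip\noindent\emph{Before the window: proof of \eqref{eq-left}.}
Letting $t\to\infty$ in \eqref{eq-mom} shows that $\psi(|\sigma_+|/n)$ has second moment at most $C/n$ under $\mu_n$. Let $y=\frac12\theta^t\psi(1)>0$ and $S=\{\sigma\colon\psi(|\sigma_+|/n)>y\}$. By Chebyshev's inequality and \eqref{eq-mom}, both $\mu_n(S)$ and $\pp(\xi_t^+\notin S)$ are at most $C/(ny^2)$. This proves \eqref{eq-left}.

\smallskip\noindent\emph{After the window: proof of \eqref{eq-right}.}
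Fix $\sigma$ and let $A=\sigma_+$. Both $P^t(\sigma,\cdot)$ and $\mu_n$ are $A$-symmetric. Couple them by running the monotone coupling for $t$ steps, from $\sigma$ and from a sample of $\mu_n$. By \eqref{eq-couple} and \eqref{eq-contract}, $q_i\le C(\theta^t+n^{-1})$ for all $i$. Lemma \ref{lem-smooth} gives \eqref{eq-right}.

\smallskip\noindent\emph{Inside the window: proof of \eqref{eq-width}.}
Let $\sigma$ attain the maximum in $d_n(t+n)$, and let $A=\sigma_+$. By the triangle inequality, the left side of \eqref{eq-width} is at most $\|\nu P^n-\nu'P^n\|_{\TV}$, where $\nu=P^t(\sigma,\cdot)$ and $\nu'=P^{t+u}(\sigma,\cdot)$. Both measures are $A$-symmetric.

Draw $\sigma'$ from $P^u(\sigma,\cdot)$ and run the monotone coupling for $t$ steps from $\sigma$ and $\sigma'$. This couples $\nu$ and $\nu'$, and as before $\max_iq_i\le C(\theta^t+n^{-1})$. Both copies stay between those started from $\sigma\wedge\sigma'$ and $\sigma\vee\sigma'$, and these two configurations differ in at most $u$ sites. So \eqref{eq-contract} gives $\sum_iq_i\le C(u\theta^t+1)$. Since $\sum_iq_i^2\le(\max_iq_i)\sum_iq_i$, Lemma \ref{lem-smooth} gives \eqref{eq-width}.\qed

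\begin{thebibliography}{99}

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BBL} A.~D.~Barbour, G.~Brightwell and M.~Luczak, Convergence to equilibrium for density dependent Markov jump processes, arXiv:2505.12926.

\bibitem{Can} V.~H.~Can, Annealed limit theorems for the Ising model on random regular graphs, \emph{Ann. Appl. Probab.} 29 (2019); arXiv:1701.08639.

\bibitem{CHK} V.~H.~Can, R.~van der Hofstad and T.~Kumagai, Glauber dynamics for Ising models on random regular graphs: cut-off and metastability, arXiv:1912.07798.

\bibitem{CS} G.-Y.~Chen and L.~Saloff-Coste, On the mixing time and spectral gap for birth and death chains, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 10 (2013).

\bibitem{CCZ} Z.~Chen, Z.~Chen and X.~Zhang, Discrete isoperimetric inequalities via curvature, arXiv:2609.24687.

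\bibitem{DM} A.~Dembo and A.~Montanari, Ising models on locally tree-like graphs, \emph{Ann. Appl. Probab.} 20 (2010).

\bibitem{DLP} J.~Ding, E.~Lubetzky and Y.~Peres, Censored Glauber dynamics for the mean field Ising model, \emph{J. Stat. Phys.} 137 (2009).

\bibitem{DLP2} J.~Ding, E.~Lubetzky and Y.~Peres, The mixing time evolution of Glauber dynamics for the mean-field Ising model, \emph{Comm. Math. Phys.} 289 (2009).

\bibitem{LLP} D.~A.~Levin, M.~J.~Luczak and Y.~Peres, Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability, \emph{Probab. Theory Related Fields} 146 (2010); arXiv:0712.0790.

\bibitem{LP} D.~A.~Levin and Y.~Peres, \emph{Markov Chains and Mixing Times}, second edition, with contributions by E.~L.~Wilmer, American Mathematical Society, 2017.

\bibitem{MS} E.~Mossel and A.~Sly, Exact thresholds for Ising--Gibbs samplers on general graphs, \emph{Ann. Probab.} 41 (2013).

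\bibitem{Ped} F.~Pedrotti, Entropy-Wasserstein regularization, defective local concentration and a cutoff criterion beyond non-negative curvature, arXiv:2601.13259.

\bibitem{PS1} F.~Pedrotti and J.~Salez, A new cutoff criterion for non-negatively curved chains, arXiv:2501.13079.

\bibitem{PS2} F.~Pedrotti and J.~Salez, A transport approach to the cutoff phenomenon, arXiv:2509.08560.

\bibitem{PS3} F.~Pedrotti and J.~Salez, The local product condition implies cutoff, arXiv:2607.05345.

\bibitem{W} D.~B.~Wilson, Mixing times of lozenge tiling and card shuffling Markov chains, \emph{Ann. Appl. Probab.} 14 (2004).

\end{thebibliography}

\end{document}
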